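\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\Div}{D}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bits}{\{0,1\}}

\title{Almost Forbidden Words for the Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
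\maketitle
\begin{center}
\begin{minipage}{0.9\textwidth}
\centering
\textbf{AI disclosure}\par\smallskip
\small This manuscript was written by Claude, an AI system.
Its proofs use no computation and have not been machine-checked.
\end{minipage}
\end{center}

\begin{abstract}
We show that, at every deletion probability $d\in(0,1)$, optimal inputs to
the binary deletion channel almost never contain an isolated defect in a
long periodic stretch. For words such as $w=(01)^N0^\ell(01)^N$, with $N$
exponential in $\ell$, every capacity-achieving stationary source emits $w$
with probability at most $\exp(-\exp(|w|^c))$. This follows from a converse,
valid for all input laws, in which each occurrence of $w$ costs one nat.
Words of this kind can be spelled with any two noncommuting blocks. Hence an
optimal source is not a Gibbs measure, however small $d$ is, and it is not
regenerative. The proof exchanges the defect for a rare burst of defects,
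which leaves the output law nearly unchanged and carries additional
information. Two general estimates permit the exchange in arbitrary
surroundings: output entropy is almost monotone in the subsequence order,
and near-optimal inputs can be realigned with their outputs at small cost.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

In the binary deletion channel each transmitted bit is lost with probability
$d$, independently of the others, and the remaining bits arrive with no
record of the gaps. Its capacity $C$ is attained by a stationary ergodic
source~\cite{KM}. Recent computer-assisted work~\cite{Soysal,Pap} has
narrowed the numerical range of $C$ considerably. Much less is known about
the source that attains it.

For small $d$ that source is close to a sequence of fair coin flips. One
might therefore expect it to be a Gibbs measure, in which every word of
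length $n$ has probability $e^{-O(n)}$. We prove that this fails at every
$d$, and we identify words on which it fails. They consist of a periodic
background interrupted once.

Information, rates, and capacity are measured in nats. We write $\#_w(x)$
for the largest number of disjoint occurrences of $w$ as a contiguous block
of $x$. For a stationary source $\mu$, we write $\mu(w)$ for the probability
that $w$ occurs at a given position and $I(\mu)$ for the information rate.

\begin{theorem}[Isolated defects are almost forbidden]\label{thm:main}
Let $0<d<1$. Let $u$ be a word containing both symbols, and let $v$ be a
nonempty word such that $vvv\cdots$ is not a shift of $uuu\cdots$. There are
an integer $r\ge1$ and constants $\kappa,c>0$ with the following property.
For every sufficiently large integer $m$, put
\[
 N=\lceil e^{\kappa m}\rceil,\qquad w=u^Nv^{rm}u^N,\qquad
 \gamma=\exp\bigl(-\exp(|w|^c)\bigr).
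\]
Then there is a constant $K_w$, independent of $n$, such that:
\begin{enumerate}[label=(\roman*)]
\item For all $n$ and all random $X\in\bits^n$ with output $Y$,
\begin{equation}\label{eq:main}
 I(X;Y)+\E\,\#_w(X)\le n(C+\gamma)+K_w.
\end{equation}
\item If $X$ is the transmitted codeword of a code with length $n$, rate
$R$, and average error $P_e$, then
\[
 (1-P_e)R+\frac{\E\,\#_w(X)}{n}\le C+\gamma+\frac{K_w+\log2}{n}.
\]
\item Every stationary source satisfies
$\mu(w)\le|w|\,(C-I(\mu))+\gamma$. In particular, every capacity-achieving
stationary source satisfies
\begin{equation}\label{eq:rare}
 \mu(w)\le\exp\bigl(-\exp(|w|^c)\bigr).
\end{equation}
\item Some stationary source has $\mu(w)=0$ and $I(\mu)\ge C-\gamma$.
\end{enumerate}
\end{theorem}

The simplest case is $u=01$, $v=0$: one run of zeros in the middle of an
alternating word. For comparison with (iv), forbidding any word $w$ on the
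noiseless channel costs at least $2^{-|w|}/|w|$ nats per bit, since at most
$(2^{|w|}-1)^j$ words of length $j|w|$ avoid it.

The freedom in choosing $u$ and $v$ means that the obstruction persists when
the input is built from a restricted set of blocks. Call a source
\emph{regenerative} if it is the stationary version of a concatenation of
independent, identically distributed nonempty blocks of finite mean length.
Sources with independent, identically distributed runs are regenerative. So
are functions of irreducible stationary Markov chains with countably many
states.

\begin{corollary}\label{cor:free}
Let $0<d<1$ and let $\mu$ achieve capacity. For any words $a,b$ with
$ab\ne ba$, there are $c>0$ and arbitrarily long concatenations $w$ of $a$
and $b$ that satisfy \eqref{eq:rare}. Consequently $\mu$ is not a Gibbs
measure on $\bits^{\mathbb Z}$ and is not regenerative.
\end{corollary}
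\begin{proof}
Take $u=abba$ and $v=ab$. Since $a$ and $b$ do not commute, $u$ contains
both symbols. If $vvv\cdots$ were a shift of $uuu\cdots$, the latter would
have period $|ab|$, forcing $ab=ba$. Thus Theorem~\ref{thm:main} applies.

A Gibbs measure has $\mu(w)\ge e^{-O(|w|)}$ for all $w$. A regenerative
source has the same lower bound on concatenations of any two of its possible
blocks. If it achieved capacity, all its blocks would therefore commute, and
so would be powers of one word~\cite[Ch.~1]{Lothaire}. The source would then
be periodic and have rate zero, whereas $C>0$.
\end{proof}

\subsection{Relation to previous work}
Soysal~\cite{Soysal} proved that the capacity is at most $(1-d)/4$ bits for
$d\ge13/20$, by bounding the divergence of every input word from one test
law. Papailiopoulos~\cite{Pap} determined the capacity to within $0.0095$
bits at every $d$. Those converses bound the rate without reference to the
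patterns that the input uses. Inequality~\eqref{eq:main} is stated relative
to the exact capacity and charges the input for a specific pattern.

On the achievability side, the bounds of~\cite{MD,RC,Pap} come from
independent runs or finite-state sources. Markov sources of growing order
approach capacity~\cite{Dobrushin,LT}. The closest earlier result on the
optimizer is that of Kanoria and Montanari~\cite{KM}. They showed that a
smooth perturbation of fair coin flips comes within $O(d^{3-\varepsilon})$
of capacity as $d\to0$. Their converse also edits a source locally, to break
up long runs and alternating stretches at a small loss. Our edit produces a
gain. The resulting theorem shows that their perturbative description does
not extend to long words at any positive $d$.

Cheraghchi~\cite{Cheraghchi} and Cheraghchi and Ribeiro~\cite{CR} obtained
analytic bounds for related channels by seeking test laws that make the dual
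constraint tight at every input. This is the condition met by an optimizer
of full support. The classical example of an optimizer that avoids most
inputs is Smith's theorem on the amplitude-constrained Gaussian
channel~\cite{Smith}. Its proof uses analytic continuation and is unrelated
to ours.

Several ingredients below are borrowed. Holden and Lyons~\cite{HL} used a
defect in an alternating word as a hard instance for trace reconstruction.
Hiding one symbol at a random position in noise is the principle of covert
pulse-position modulation~\cite{BG}. Definition~\ref{def:close} is a
one-sided form of the closeness used in differential privacy~\cite{DR}.
Locating a position in the output by a recognizable substring is common in
trace reconstruction~\cite{HMPW}.

\subsection{Outline of the proof}
Deletions occasionally turn a piece of the periodic background into
something that looks like the defect. Section~\ref{sec:imitate} shows that
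this happens about once in $\Lambda=e^{Dm}$ blocks, for a constant $D>0$.
Now plant a defect at a random place among $L$ background blocks. If
$L\gg\Lambda$, it is lost among the imitations and the output law hardly
changes. If also $\sqrt L\ll\Lambda$, the timing noise between consecutive
planted defects is much smaller than the distance between imitations, so
their spacing carries information.

Section~\ref{sec:burst} uses both facts. It replaces the single defect in
$w$ by a burst of $k$ defects with probability about $1/k$, and by no defect
otherwise. The new output almost always contains the old one as a
subsequence, is barely longer on average, and carries order $m$ additional
nats.

The difficulty is to make this exchange inside an arbitrary input. If $w$
has frequency $f$, generic entropy bounds charge order $\log(1/f)$ for each
edit. That exceeds the gain already when $f=2^{-|w|}$.
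Lemma~\ref{lem:subseq} and Section~\ref{sec:landmarks} reduce the charge to
order $\log\log(1/f)$, for the output entropy and for the conditional
entropies respectively. This accounts for the double exponential in the
theorem. Section~\ref{sec:converse} combines the estimates.

\section{Channel model, sources, and capacity}\label{sec:model}

\subsection{Words and output laws}
Fix $0<d<1$ and put $p=1-d$. We write $W_x$ for the output law of the word
$x$. If $V$ is a random word, $W_V$ denotes the averaged output law. The
output of a concatenation is the concatenation of independent outputs of its
pieces.

A \emph{factor} of a word is a contiguous block. We write $y\sqsubseteq y'$
when $y$ is a subsequence of $y'$. The distance $\ed(y,y')$ is the least
number of single-symbol insertions and deletions that turn $y$ into $y'$.

Constants in $O(\cdot)$ depend only on $d,u,v$. The notation $o(1)$ refers
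to $m\to\infty$ and is uniform in the input law.

\subsection{Rates and block information}
Suppose an input is cut at fixed positions into pieces $X_i$ with outputs
$Y_i$. These outputs determine $Y$ and are conditionally independent given
$X$, so
\begin{equation}\label{eq:subadd}
 I(X;Y)\le\sum_iI(X_i;Y_i).
\end{equation}
For a stationary source, it follows that
$I(\mu)=\lim_n n^{-1}I(X_1\cdots X_n;Y)$ exists and equals the infimum over
$n$. A code with $M$ equally likely messages and length $n$ has rate
$n^{-1}\log M$.

We use three published facts. The operational capacity is
$C=\lim_n n^{-1}\max_{X\in\bits^n}I(X;Y)$~\cite{Dobrushin}. Some stationary
ergodic source has $I(\mu)=C$~\cite[Sec.~2]{KM}. Finally, $C>0$~\cite{MD}.
The next bound is also standard; compare~\cite{FD}.

\begin{lemma}[Block converse]\label{lem:block}
If $X$ is a random word of length at most $n$, then
\[
 I(X;Y)\le C\,\E|X|+2\log(n+1).
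\]
\end{lemma}
\begin{proof}
Suppose first that $|X|=\ell$ is constant. Concatenate independent copies of
$X$. Revealing the output length of each copy costs at most $\log(\ell+1)$
per copy, so $\ell C\ge I(X;Y)-\log(\ell+1)$. In general, condition on
$|X|$, at a further cost of at most $\log(n+1)$.
\end{proof}

\section{Entropy and coupling inequalities used in the proof}
\label{sec:entropy}

We quote four results. The first three can be found in~\cite{BLM}.
\begin{enumerate}[label=(\alph*)]
\item \emph{Bounded differences.} If $F$ depends on $\ell$ independent
variables, and changing one of them changes $F$ by at most $b$, then
$\Prob(|F-\E F|\ge s)\le2e^{-2s^2/(\ell b^2)}$.
\item \emph{Chernoff's bound.} A sum of independent $[0,1]$-valued variables
with total mean $\lambda$ is below $(1-\tau)\lambda$ with probability at
most $e^{-\tau^2\lambda/2}$, for $0<\tau<1$.
\item \emph{Marton's inequality}~\cite{Marton}. A product law $P$ on
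$\bits^\ell$ can be coupled with any law $P'$ at expected Hamming distance
at most $\sqrt{\ell\Div(P'\Vert P)/2}$.
\item \emph{Strassen's theorem}~\cite{Strassen}. Let $P,P'$ be laws on a
finite partially ordered set. If $P(E)\le P'(E)+\eta$ for every upward
closed set $E$, there is a coupling with $\Prob(Z\le Z')\ge1-\eta$.
\end{enumerate}
Since the geometric law maximizes entropy for a given mean, every
nonnegative integer variable satisfies
\begin{equation}\label{eq:geom}
 \Ent(Z)\le1+\log(1+\E Z).
\end{equation}

\begin{lemma}[Entropy of an edit]\label{lem:edit}
If $Z,Z'$ are random words of length at most $n$, where $n\ge1$, then
\[
 \Ent(Z\mid Z')\le1+\log(9n)\,\E\ed(Z,Z').
\]
\end{lemma}
\begin{proof}
By \eqref{eq:geom}, the distance has entropy at most $1+\E\ed(Z,Z')$. Given
the distance, list the edits with the deletions first. Each edit has at most
$3n$ possibilities, and $3e<9$.
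\end{proof}

The factor $\log n$ is unavoidable for general random words. The next lemma
improves it when we pass to a subsequence of a channel output. The reason is
that the channel could have made the additional deletions itself.

\begin{lemma}[Almost monotonicity of output entropy]\label{lem:subseq}
Let $Y$ be the output of a random word $X$ of length at most $n$. Let $Z$ be
any random word with $Z\sqsubseteq Y$ almost surely. For every integer
$g\ge1$,
\[
 \Ent(Z)\le\Ent(Y)+\E\bigl(|Y|-|Z|\bigr)\log\frac{g(g+1)}{d}
           +2nd^g\log(n+1).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the law of $Y$, and let $S=\{s_1<s_2<\cdots\}$ be the set of
surviving positions. Put $s_0=0$, $G_i=s_i-s_{i-1}$, and
$\omega(j)=j(j+1)$. Note that $\sum_{j\ge1}1/\omega(j)=1$.

Fix $y$ with $Q(y)>0$ and $z\sqsubseteq y$. Choose a set $\mathcal J$ of
indices whose removal turns $y$ into $z$. Map each pair $(x,S)$ with output
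$y$ to $(x,S')$, where $S'=S\setminus\{s_i:i\in\mathcal J\}$. The new pair
has output $z$, and its probability is $(d/p)^{|\mathcal J|}$ times that of
the old pair. The set $S$ can be recovered, from left to right, from $S'$
and $(G_i)_{i\in\mathcal J}$. Hence the weights
$\prod_{i\in\mathcal J}1/\omega(G_i)$ sum to at most one on each fiber of
the map. Since $d/p\ge d$,
\[
 Q(z)\ge Q(y)\,
 \E\Bigl[\,\prod_{i\in\mathcal J}\frac{d}{\omega(G_i)}\Bigm|Y=y\Bigr].
\]
Jensen's inequality and $\omega(G_i)\le(n+1)^2$ give
\[
 \log\frac{Q(y)}{Q(z)}\le(|y|-|z|)\log\frac{\omega(g)}{d}
   +2\log(n+1)\,\E\bigl[\,|\{i:G_i>g\}|\bigm|Y=y\bigr].
\]
Average over the law of $(Y,Z)$ and use $\Ent(Z)\le\E[-\log Q(Z)]$. A gap
larger than $g$ requires $g$ consecutive deletions just before a survivor,
so the expected number of such gaps is at most $nd^g$.
\end{proof}

\section{The cost of imitating a defect}\label{sec:imitate}

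Fix $u,v$ as in Theorem~\ref{thm:main}. Let $u[a,\ell]$ be the factor of
$uuu\cdots$ that has length $\ell$ and starts after $a$ symbols. Define a
measure on words by
\begin{equation}\label{eq:Pi}
 \Pi(z)=\sum_{a=0}^{|u|-1}\sum_{\ell\ge0}W_{u[a,\ell]}(z).
\end{equation}
It measures how readily the background produces $z$.

\begin{lemma}[The background measure]\label{lem:Pi}
There is a constant $K$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\Pi(zz')\le\Pi(z)\Pi(z')$ for all words $z,z'$.
\item The expected number of occurrences of a nonempty word $z$ as a factor
of the output of $u^n$ is at most $n\Pi(z)$.
\item For $s\ge1$, the terms of \eqref{eq:Pi} with $\ell>Ks$ give the words
of length at most $s$ a total mass of at most $\frac12(pd^{|u|})^s$. In
particular, those words have total $\Pi$-mass $O(s)$.
\item If $s\ge1$ and $|z|\le s$, there is an integer $j(z)\ge0$ with
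$0<\Pi(z)\le O(s)\,W_{u^{j(z)}}(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), cut an input that produces $zz'$ just after its $|z|$th survivor,
and sum over the position of the cut. For (ii), each occurrence is the
output of the input interval running from its first survivor to its last.
Sum over all intervals.

For (iii), the bounded differences inequality gives
$\Prob(\Bin(\ell,p)\le s)\le2e^{-p^2\ell/2}$ when $\ell\ge2s/p$. Sum this
over $a$ and $\ell>Ks$, with $K$ large.

For (iv), each copy of $u$ can supply either symbol, so
$\Pi(z)\ge(pd^{|u|})^s$. By (iii), the $O(s)$ terms with $\ell\le Ks$
contribute at least half of $\Pi(z)$. Let $u[a,\ell]$ give the largest of
them. It is a factor of some $u^j$ that has fewer than $2|u|$ further
symbols. Deleting those symbols shows that
$W_{u^j}(z)\ge d^{2|u|}W_{u[a,\ell]}(z)$.
\end{proof}

Define
\[
 D_r=\sum_zW_{v^r}(z)\log\frac{W_{v^r}(z)}{\Pi(z)}.
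\]
This is finite because $\Pi$ is positive and finite on every word.

\begin{lemma}[Distinct backgrounds are distinguishable]\label{lem:Dr}
There is $c_0>0$ such that $D_r\ge c_0r$ for all large $r$.
\end{lemma}
\begin{proof}
In this proof, identify the symbols with $\pm1$ and extend $u$ and $v$
periodically. For $q\ge0$ and positive integers $g_1,\ldots,g_q$, let
$a_u(g_1,\ldots,g_q)$ be the average over $s$ of
$u_su_{s+g_1}\cdots u_{s+g_1+\cdots+g_q}$. Define $a_v$ similarly. These
correlations determine the law of a uniformly random shift of the sequence.
By the hypothesis on $u$ and $v$, we can therefore fix $q$ with
$a_u\ne a_v$. Expand
\[
 (a_u-a_v)(g_1,\ldots,g_q)=\sum_\zeta c_\zeta\,\zeta_1^{g_1}\cdots\zeta_q^{g_q},
\]
where each $\zeta_j$ ranges over the $|u||v|$th roots of unity.

Given positive integers $h_1,\ldots,h_q$, let $G_1,\ldots,G_q$ be
independent, with $G_j$ distributed as the distance from a survivor to the
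$h_j$th subsequent survivor. Then
$\E\zeta_j^{G_j}=\varphi(\zeta_j)^{h_j}$, where
$\varphi(\zeta)=p\zeta/(1-d\zeta)$. The values of $\varphi$ at distinct
roots of unity are distinct and nonzero. The corresponding Vandermonde
matrix and its tensor powers are invertible. We can thus choose the $h_j$ so
that
\[
 \rho_u=\E a_u(G_1,\ldots,G_q)\quad\text{and}\quad
 \rho_v=\E a_v(G_1,\ldots,G_q)
\]
differ. Put $\theta=|\rho_u-\rho_v|$.

Let $F(z)=\sum_iz_iz_{i+h_1}\cdots z_{i+h_1+\cdots+h_q}$, where the sum is
over those $i$ for which all indices are in range. If $Z$ is the output of
$u[a,\ell]$, then $F(Z)-\rho_u|Z|$ has mean $O(1)$. Indeed, if the input is
continued periodically, the terms starting in each full period contribute
$p|u|\rho_u$ in expectation. Stopping the input removes only $O(1)$ of the
terms that start inside it. Changing one deletion decision changes
$F(Z)-\rho_u|Z|$ by $O(1)$. The same statements hold for $v$ and $\rho_v$.

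Let $\mathcal E$ consist of the words with $pr|v|/2\le|z|\le r|v|$ and
$|F(z)-\rho_v|z||\le\theta|z|/2$. By bounded differences,
$W_{v^r}(\mathcal E)\to1$. On $\mathcal E$ we have
$|F(z)-\rho_u|z||\ge\theta pr|v|/4$. Thus $W_{u[a,\ell]}(\mathcal E)$ is
exponentially small in $r$, uniformly for $\ell\le Kr|v|$. Together with
Lemma~\ref{lem:Pi}(iii), this gives $\Pi(\mathcal E)\le e^{-c'r}$ for some
$c'>0$ and all large $r$. Apply the log-sum inequality on $\mathcal E$ and
on the remaining words of length at most $r|v|$. It yields
$D_r\ge c'r\,W_{v^r}(\mathcal E)-O(\log r)$.
\end{proof}

The next proposition bounds the frequency of imitations from both sides,
with nearly equal exponents. Inequalities between measures are pointwise.

\begin{proposition}[Background block and defect]\label{prop:pair}
There are an integer $r\ge1$ and constants $D,c_1>0$ such that the following
holds for all large $m$. Put
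\[
 \Lambda=e^{Dm},\qquad\beta=e^{-c_1m},\qquad B=v^{rm}.
\]
There are a word $A=u^J$ with $1\le J=O(m)$, a set of words $\mathcal B$,
and a measure $\nu$ on $\mathcal B$ such that
\begin{equation}\label{eq:pair}
 \nu(\mathcal B)\ge1-\beta,\qquad\nu\le W_B,\qquad
 \nu\le\Lambda^{1.1}W_A,\qquad\Pi(\mathcal B)\le\Lambda^{-0.9}.
\end{equation}
\end{proposition}
\begin{proof}
Fix a large $r$, and write $P=W_{v^r}$ and $D=D_r$. Take $j(z)$ from
Lemma~\ref{lem:Pi}(iv) with $s=r|v|$, and let $\bar j$ be its mean under
$P$. Call $(z_1,\ldots,z_m)$ typical if
\[
 \Bigl|\sum_i\log\frac{P(z_i)}{\Pi(z_i)}-Dm\Bigr|\le\frac{Dm}{20}
 \quad\text{and}\quad
 \Bigl|\sum_ij(z_i)-\bar jm\Bigr|\le m.
\]
The law $P$ has finite support. By bounded differences, the typical tuples
have $P^{\otimes m}$-probability at least $1-e^{-c_1m}$, for some $c_1>0$
and all large $m$. Restrict $P^{\otimes m}$ to these tuples and let $\nu$ be
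its image under concatenation. Let $\mathcal B$ be the support of $\nu$. The
first two assertions follow. By Lemma~\ref{lem:Pi}(i),
\[
 \Pi(\mathcal B)\le\sum_{\text{typical}}\prod_i\Pi(z_i)\le\Lambda^{-0.95}.
\]

Set $J=\lceil(\bar j+1)m\rceil$. A typical tuple has
$0\le J-\sum_ij(z_i)\le3m$. The word $A=u^J$ can produce its concatenation
$z$ by producing each $z_i$ from $u^{j(z_i)}$ and losing the remaining
symbols. Therefore
\[
 W_A(z)\ge d^{3|u|m}\prod_i\frac{\Pi(z_i)}{O(r)}
       \ge\frac{\prod_iP(z_i)}{O(r)^m\Lambda^{1.05}}.
\]
At most $(r|v|+1)^m$ tuples have the same concatenation. Hence
$\nu(z)\le O(r^2)^m\Lambda^{1.05}W_A(z)$, with an implied constant
independent of $r$. By Lemma~\ref{lem:Dr}, we may choose $r$ at the outset
so that this factor $O(r^2)$ is at most $e^{D/20}$.
\end{proof}

\section{Replacing one defect by a rare burst}\label{sec:burst}

From now on $m$ is large, and
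\begin{equation}\label{eq:parameters}
 \alpha=\min\Bigl\{\frac D{25},\frac{c_1}3\Bigr\},\qquad
 k=\lceil e^{\alpha m}\rceil,\qquad
 L=\lceil\Lambda^{1.4}\rceil,\qquad N=\lceil\Lambda^6\rceil.
\end{equation}
Thus $\kappa=6D$ and $w=u^NBu^N$. We will use
\begin{equation}\label{eq:sizes}
 k\le2\Lambda^{0.04},\qquad\beta\le\frac1{2k^2},\qquad
 kJ(L+1)\le N^{1/4},\qquad|w|\le\Lambda^7.
\end{equation}

\subsection{The replacement}
Let $\mathbf i=(i_1,\ldots,i_k)$ be uniform on $\{0,\ldots,L\}^k$. Define
\[
 M_j=A^{i_j}BA^{L-i_j}\quad(1\le j\le k),\qquad
 V_j=u^NM_1\cdots M_j\,u^{N-jJL}\quad(0\le j\le k).
\]
The word $V_j$ is the background $u^{2N}$ with $j$ copies of $B$ inserted.
Independently of $\mathbf i$, declare a \emph{burst} with probability
$\pi=1/(k-2)$. Let $V=V_k$ in that case and $V=V_0=u^{2N}$ otherwise. Then
\begin{equation}\label{eq:length}
 |V|\le2|w|,\qquad\E|V|-|w|=(k\pi-1)|B|=O(m/k).
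\end{equation}

\subsection{The output law barely changes}
\begin{definition}\label{def:close}
For laws $P,P'$ and an integer $0\le s\le k+1$, write $P\succeq_sP'$ if
\[
 \E_Pf\ge(1-sk^{-2})\,\E_{P'}f-se^{-2k}
\]
for every function $f$ with values in $[0,1]$.
\end{definition}

The index $s$ adds along chains of such comparisons. A comparison is
preserved when a map is applied to both laws, and when the same independent
coordinate is adjoined to both. To prove $P\succeq_1P'$, it suffices to show
that $P\ge(1-k^{-2})P'$ pointwise outside a set of $P'$-probability at most
$e^{-2k}$.

\begin{lemma}[Hidden changes]\label{lem:hide}
We have $W_{M_j}\succeq_1W_{A^{L+1}}$. Also
$W_{u^{N+h}}\succeq_1W_{u^N}$ for every integer $h$ with $|h|\le N^{1/4}$.
\end{lemma}
\begin{proof}
For the first assertion, keep the outputs $z_0,\ldots,z_L$ of the $L+1$
blocks separate. Let $\phi=\nu/W_A$ on the support of $W_A$. By
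\eqref{eq:pair}, we have $0\le\phi\le\Lambda^{1.1}$ and
$\E_{W_A}\phi\ge1-\beta$. The law of the tuple under $M_j$ is at least
\[
 \Bigl(\prod_iW_A(z_i)\Bigr)\frac1{L+1}\sum_i\phi(z_i).
\]
Apply Chernoff's bound to $\phi(z_i)/\Lambda^{1.1}$ with $\tau=1/(2k^2)$.
Under the product law, the displayed average is at least $1-k^{-2}$ except
with probability at most $\exp(-\Lambda^{0.3}/(16k^4))\le e^{-2k}$. Now
concatenate the outputs.

For the second assertion, put $\theta=1-d^{|u|}$. The number of copies of
$u$ in $u^n$ with nonempty output is $\Bin(n,\theta)$. Given that number,
the output law does not depend on $n$. It is therefore enough to compare the
binomial laws. If $|j-\theta N|\le N^{2/3}$ and $|n-N|\le N^{1/4}$, then
\[
 \frac{\Prob(\Bin(n+1,\theta)=j)}{\Prob(\Bin(n,\theta)=j)}
 =\frac{(n+1)(1-\theta)}{n+1-j}=1+O(N^{-1/3}).
\]
After at most $N^{1/4}$ steps the ratio is $1+O(\Lambda^{-1/2})$, which is
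at least $1-k^{-2}$. The other values of $j$ have probability at most
$2\exp(-2N^{1/3})\le e^{-2k}$ under $\Bin(N,\theta)$.
\end{proof}

\begin{proposition}[Monotone coupling]\label{prop:coupling}
An output $Z$ of $w$ can be coupled with $V$ and its output $Z'$ so that
\[
 \Prob(Z\not\sqsubseteq Z')\le e^{-k},\qquad\E\ed(Z,Z')=O(m/k).
\]
\end{proposition}
\begin{proof}
Let $E$ be a set of words that is upward closed under $\sqsubseteq$. Define
\[
 f(y,y')=\sum_zW_B(z)\bigl(\mathbf 1_E(yzy')-\mathbf 1_E(yy')\bigr).
\]
This function takes values in $[0,1]$. Its mean under
$W_{u^N}\otimes W_{u^N}$ is $W_w(E)-W_{V_0}(E)$.

Fix $1\le j\le k$ and condition on $i_j$. The last inserted copy of $B$ in
$V_j$ has left and right contexts
\[
 u^NM_1\cdots M_{j-1}A^{i_j}\qquad\text{and}\qquad A^{L-i_j}u^{N-jJL}.
\]
Their concatenation is $V_{j-1}$. Let $P$ be the joint law of their two
outputs. Use Lemma~\ref{lem:hide} to replace each of $M_1,\ldots,M_{j-1}$ by
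$A^{L+1}$. By \eqref{eq:sizes}, two more applications replace the resulting
powers of $u$ by $u^N$. Hence $P\succeq_{k+1}W_{u^N}\otimes W_{u^N}$. Apply
this comparison to $f$ and average over $i_j$:
\[
 W_{V_j}(E)-W_{V_{j-1}}(E)\ge
 \Bigl(1-\frac2k\Bigr)\bigl(W_w(E)-W_{V_0}(E)\bigr)-(k+1)e^{-2k}.
\]
Sum over $j$ and multiply by $\pi=1/(k-2)$. This gives
$W_V(E)\ge W_w(E)-e^{-k}$.

Strassen's theorem now couples $Z$ with $Z'$. Draw the burst indicator and
$\mathbf i$ from their conditional law given $Z'$. Finally,
\[
 \ed(Z,Z')\le|Z'|-|Z|+2|w|\,\mathbf 1_{\{Z\not\sqsubseteq Z'\}}.
\]
The right side has mean $O(m/k)$, by \eqref{eq:length} and because
$|w|=e^{O(m)}$.
\end{proof}

\subsection{A burst carries information}
\begin{proposition}[Information in a burst]\label{prop:info}
$I(\mathbf i;Z'\mid\mathrm{burst})\ge kDm/6$.
\end{proposition}
\begin{proof}
Condition on a burst throughout. Let $U$ be the output of $M_1\cdots M_k$.
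Two endpoints specify $U$ within $Z'$, so $\Ent(U\mid Z')=O(m)$. Let $e_j$
be the number of symbols of $U$ produced up to the end of the $j$th copy of
$B$. Put $e_0=0$ and $i_0=L$. The part of $U$ in positions $(e_{j-1},e_j]$
is then the output of $A^{L-i_{j-1}+i_j}B$.

Given $U$ and $e_{j-1}$, consider the factors of $U$ that start after
$e_{j-1}$ and belong to $\mathcal B$. List their end positions in increasing
order. The empty word is not in $\mathcal B$, since it has $\Pi$-mass at
least one. If the output of the $j$th copy of $B$ belongs to $\mathcal B$,
then $e_j$ is on the list; let $\lambda_j$ be its rank. Otherwise put
$\lambda_j=0$, an event of probability at most $\beta$.

Among the entries up to $e_j$, at most $|B|$ lie in the output of that copy
of $B$. The others end factors of the output of at most $2JL$ consecutive
copies of $u$. By Lemma~\ref{lem:Pi}(ii) and \eqref{eq:pair},
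\[
 \E\lambda_j\le|B|+2JL\Lambda^{-0.9}=O(m\Lambda^{0.5}).
\]
Describe $e_j$ by $\lambda_j$, adding its value directly when $\lambda_j=0$.
Equation~\eqref{eq:geom} gives
\[
 \Ent(e_j\mid e_{j-1},U)\le0.5\,Dm+O(\log m).
\]

Given $\mathbf i$, the difference $e_j-e_{j-1}$ has law
$\Bin(|A|(L-i_{j-1}+i_j)+|B|,\,p)$. Together with $i_{j-1}$, it yields an
unbiased linear estimate of $i_j$ with variance $O(L)$. Round the estimate
and apply \eqref{eq:geom} to the absolute error. This gives
\[
 \Ent(i_j\mid i_{j-1},e_{j-1},e_j)\le\tfrac12\log L+O(1)=0.7\,Dm+O(1).
\]
Altogether $\Ent(\mathbf i\mid Z')\le k(1.2\,Dm+O(\log m))+O(m)$. Since
$\Ent(\mathbf i)\ge1.4\,kDm$, the claim follows.
\end{proof}

\section{Repeated tiles and landmarks}\label{sec:landmarks}

To use Proposition~\ref{prop:info} inside a longer input, we must locate the
output of the replaced word. This can be expensive if the surrounding input
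repeats itself. We show that such repetition is itself penalized, and that
in its absence there are few candidates for the location.

Throughout this section $t$ is a large integer, $n\le e^t$, and $T=t^2$. The
\emph{tiles} of $x\in\bits^n$ are the position intervals $(jT,(j+1)T]$
contained in $[1,n]$. For a nonempty interval $\Delta\subseteq[1,n]$, let
$W_\Delta$ be the output law of the corresponding factor of $x$. Let
$\dist(\Delta,\Delta')$ be the least expected value of $\ed$ over couplings
of $W_\Delta$ and $W_{\Delta'}$. Gluing couplings shows that $\dist$
satisfies the triangle inequality.

\begin{definition}[Repeated tile]
An interval $\Delta'$ \emph{resembles} a tile $\Delta$ if
\[
 \sum_z\min\{W_\Delta(z),W_{\Delta'}(z)\}\ge e^{-5t}.
\]
A tile is \emph{repeated} if more than $T^3$ intervals resemble it. Let
$\rep(x)$ be the number of repeated tiles.
\end{definition}

\begin{lemma}[Resemblance implies proximity]\label{lem:near}
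If $\Delta'$ resembles $\Delta$, then $T/2\le|\Delta'|\le2T$ and
$\dist(\Delta,\Delta')\le4t^{3/2}$.
\end{lemma}
\begin{proof}
If the length condition failed, the output length would distinguish the two
laws with error exponentially small in $T=t^2$. This contradicts resemblance
for large $t$.

Normalize $\min\{W_\Delta,W_{\Delta'}\}$ to a law $P$. Then
$P\le e^{5t}W_\Delta$. Reweight the law of the deletion decisions on
$\Delta$ by the value of $P/W_\Delta$ at their output. The new law has
output law $P$ and divergence at most $5t$ from the original product law.
Changing one decision makes one edit in the output. Marton's inequality thus
couples $W_\Delta$ and $P$ at expected distance at most $\sqrt{5tT/2}$. The
same argument for $\Delta'$ gives $\sqrt{5tT}$. The sum is below $4t^{3/2}$.
\end{proof}

\begin{proposition}[Penalty for repetition]\label{prop:repeat}
Every random $X\in\bits^n$ satisfies
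\[
 I(X;Y)+\frac{CT}3\,\E\rep(X)\le nC+O(t).
\]
\end{proposition}
\begin{proof}
For each $x$, choose a maximal set of repeated tiles whose pairwise
distances exceed $8t^{3/2}$. Call these tiles centers. Let $\mathcal F$
consist of the intervals that have length in $[T/2,2T]$ and lie within
distance $8t^{3/2}$ of some center. Choose a subfamily $\mathcal G$ of
pairwise disjoint intervals with the largest possible size $b=b(x)$.

All repeated tiles belong to $\mathcal F$, so $b\ge\rep(x)$. By
Lemma~\ref{lem:near}, no interval resembles two centers. Hence $\mathcal F$
has at least $T^3$ members for each center. Each member of $\mathcal F$
meets a member of $\mathcal G$, and each member of $\mathcal G$ meets at
most $8T^2$ members of $\mathcal F$. There are therefore at most $8b/T$
centers.

Let $\Gamma$ record $b$, the endpoints of the intervals in $\mathcal G$, the
position of one center within distance $8t^{3/2}$ of each, and the contents
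of those centers. Given $b$, it takes at most $n^{3b}2^{8b}$ values. Thus
$\Ent(\Gamma)=O(t)(1+\E b)$.

Condition on $\Gamma$, and cut the input into the $b$ intervals of
$\mathcal G$ and at most $b+1$ other pieces. The other pieces have total
length at most $n-bT/2$. By Lemma~\ref{lem:block}, their information sums to
at most $C(n-bT/2)+O(t)(b+1)$.

For $\Delta\in\mathcal G$, let $X_\Delta,Y_\Delta$ be its content and
output. Given $X_\Delta$, couple $Y_\Delta$ optimally with an output
$\widetilde Y$ of the recorded center. The content of the center is fixed by
$\Gamma$, so $\widetilde Y$ is independent of $X_\Delta$. By
Lemma~\ref{lem:edit},
\[
 I(X_\Delta;Y_\Delta)\le\Ent(Y_\Delta\mid\widetilde Y)=O(t^{3/2}\log t).
\]
Now use $I(X;Y)\le\Ent(\Gamma)+I(X;Y\mid\Gamma)$ and \eqref{eq:subadd} to
obtain
\[
 I(X;Y)\le nC+O(t)-\bigl(CT/2-O(t^{3/2}\log t)\bigr)\E b.
\]
Since $C>0$ and $T=t^2$, this proves the proposition.
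\end{proof}

\begin{lemma}[Landmarks]\label{lem:landmark}
Fix $x\in\bits^n$. One can assign to each nonrepeated tile $\Delta$ a set
$\mathcal L_\Delta$ of nonempty words such that the following event $\Omega$
has probability at least $1-2e^{-2t}$. For every nonrepeated tile $\Delta$,
the output of $\Delta$ belongs to $\mathcal L_\Delta$, and at most $T^3$
positions of $Y$ end a factor belonging to $\mathcal L_\Delta$.
\end{lemma}
\begin{proof}
Let $\mathcal L_\Delta$ consist of the words $z$ with
$W_\Delta(z)>W_{\Delta'}(z)$ for every interval $\Delta'$ that does not
resemble $\Delta$. Comparison with an interval of length one excludes the
empty word. By the definition of resemblance,
$W_{\Delta'}(\mathcal L_\Delta)\le e^{-5t}$ for each such $\Delta'$, and
$W_\Delta(\mathcal L_\Delta)\ge1-n^2e^{-5t}$.

A union bound over tiles and intervals leaves an exceptional probability of
at most $2n^3e^{-5t}$. Outside the exceptional event, the output of $\Delta$
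lies in $\mathcal L_\Delta$, and only intervals resembling $\Delta$ have
output in that set. Every nonempty factor of $Y$ is the output of an
interval, and different end positions give different intervals. At most
$T^3$ intervals resemble $\Delta$.
\end{proof}

\section{The penalized converse and completion of the proof}
\label{sec:converse}

Set $t=\lceil e^{\sqrt k}\rceil$ and $T=t^2$. For large $m$,
\begin{equation}\label{eq:t}
 |w|\le t,\qquad\frac mk\,(m+\log t)=o(1),\qquad|w|\,t\,e^{-k}=o(1).
\end{equation}

\begin{proposition}[Converse on one block]\label{prop:oneblock}
If $n\le e^t$, every random $X\in\bits^n$ satisfies
\[
 I(X;Y)+\E\,\#_w(X)\le nC+O(t).
\]
\end{proposition}
\begin{proof}
For each $x$, fix a family of $\#_w(x)$ disjoint occurrences of $w$. The
\emph{anchor} of an occurrence is the last tile lying entirely before it, if
there is one. Call the occurrence bad if it has a repeated anchor, and good
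otherwise. Let $s_0$ and $s$ be the expected numbers of bad and good
occurrences.

A tile anchors at most $T/|w|+1\le2T/|w|$ occurrences. Since
$C|w|/6\ge2$ for large $m$, Proposition~\ref{prop:repeat} gives
\begin{equation}\label{eq:bad}
 I(X;Y)+2s_0\le nC+O(t).
\end{equation}
It remains to prove the same inequality with $s$ in place of $s_0$.

\smallskip\noindent\emph{The modified input.}
Given $X$, take an independent copy $(V_a,Z_a,Z_a')$ of the coupling in
Proposition~\ref{prop:coupling} for each good occurrence $a$. Let $\xi$
collect the burst indicators and index vectors of these copies. Obtain $X'$
by replacing each good occurrence with $V_a$. Inside that occurrence of $w$,
draw the deletion decisions conditionally on the output being $Z_a$.
Elsewhere use the same deletion decisions for $X$ and $X'$. This couples
their channel outputs $Y$ and $Y'$. In particular,
\begin{equation}\label{eq:identity}
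 I(X';Y')=\Ent(Y')-\Ent(Y'\mid X)+I(\xi;Y'\mid X).
\end{equation}

Call a good occurrence \emph{active} if it is a burst or if $Z_a\ne Z_a'$.
Given $X$, these events are independent, each with probability
$\sigma=O(m/k)$. The \emph{stretch} before an active occurrence is the part
of $X$ between it and the previous active occurrence, or the start of $X$.
Each stretch has the same output in $Y$ and in $Y'$.

\smallskip\noindent\emph{Locating the active occurrences.}
Let $\Theta$ record which occurrences are active. For each active
occurrence, let it also record the burst indicator, the lengths $|Z_a|$ and
$|Z_a'|$, and the output length of the preceding stretch. We claim that
\begin{equation}\label{eq:Theta}
 \max\bigl\{\Ent(\Theta\mid X,Y),\ \Ent(\Theta\mid X,Y')\bigr\}
 \le o(1)\,s+O(1).
\end{equation}
The active set costs $s$ times the binary entropy of $\sigma$. The burst
indicators and the lengths $|Z_a|,|Z_a'|$ cost $O(m)\sigma s$. Next reveal
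whether the event $\Omega$ of Lemma~\ref{lem:landmark} holds for $X$ and its
deletion decisions. If it fails, list all the output lengths of the
stretches. The expected cost is at most
$\log2+2e^{-2t}n\log(n+1)=O(1)$.

On $\Omega$, find the output lengths of the stretches from left to right. At
each step we know where the output of the current stretch begins, in
whichever of $Y,Y'$ is given. If the stretch has fewer than $2T$ input
symbols, there are at most $2T$ possibilities for its output length.

Otherwise the stretch contains the anchor $\Delta$ of the next active
occurrence, and $\Delta$ is not repeated. Discard the output preceding the
stretch, and list the end positions of the remaining factors that belong to
$\mathcal L_\Delta$. The end of the output of $\Delta$ appears on the list
for $Y$, among its first $T^3$ entries. Up to that entry, the list depends
only on the common output of the stretch. The corresponding position in $Y'$
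therefore has the same rank. Fewer than $T$ output symbols follow it in the
stretch.

In either case there are at most $T^4$ possibilities. These steps cost
$O(\log t)\sigma s$ in total, and \eqref{eq:Theta} follows from
\eqref{eq:t}.

\smallskip\noindent\emph{The conditional entropy.}
The triple $(X,Y,\Theta)$ identifies each active $Z_a$ and its location in
$Y$. To obtain $Y'$ it remains to describe the corresponding words $Z_a'$.
Apply Lemma~\ref{lem:edit} to $(Z_a,Z_a')$ conditioned on being active. The
total cost is at most
\[
 s\bigl(\sigma+\log(18|w|)\,\E\ed(Z,Z')\bigr)=O(m^2/k)\,s.
\]
Together with \eqref{eq:Theta}, this gives
\begin{equation}\label{eq:cond}
 \Ent(Y'\mid X)\le\Ent(Y\mid X)+o(1)\,s+O(1).
\end{equation}

\smallskip\noindent\emph{The new information.}
The triple $(X,Y',\Theta)$ identifies the bursts and their outputs. The
copies of the coupling are independent given $X$, so
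Proposition~\ref{prop:info} gives
$I(\xi;Y',\Theta\mid X)\ge s\pi kDm/6\ge sDm/6$. By \eqref{eq:Theta},
\begin{equation}\label{eq:gain}
 I(\xi;Y'\mid X)\ge\bigl(Dm/6-o(1)\bigr)s-O(1).
\end{equation}

\smallskip\noindent\emph{The output entropy.}
Form $Y''$ from $Y$ by replacing $Z_a$ with $Z_a'$ only when
$Z_a\not\sqsubseteq Z_a'$. All the words involved have length at most $2n$,
and $\E\ed(Y,Y'')\le3|w|e^{-k}s$. Lemma~\ref{lem:edit} and \eqref{eq:t} give
$\Ent(Y)\le\Ent(Y'')+o(1)s+1$.

By construction $Y''\sqsubseteq Y'$ and $\E(|Y'|-|Y''|)=O(m/k)s$. Apply
Lemma~\ref{lem:subseq} to the input $X'$, with
$g=\lceil2t/\log(1/d)\rceil$. Each removed symbol costs $O(\log t)$, and the
last term of that lemma is $O(1)$. Using \eqref{eq:t} again, we obtain
\begin{equation}\label{eq:out}
 \Ent(Y)\le\Ent(Y')+o(1)\,s+O(1).
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Substituting \eqref{eq:cond}, \eqref{eq:gain}, and \eqref{eq:out} in
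\eqref{eq:identity} gives
\[
 I(X';Y')\ge I(X;Y)+\bigl(Dm/6-o(1)\bigr)s-O(1).
\]
By Lemma~\ref{lem:block} and \eqref{eq:length}, the left side is at most
$nC+o(1)s+O(t)$. Hence $I(X;Y)+2s\le nC+O(t)$ for large $m$. Average this
with \eqref{eq:bad}, and use $s_0+s=\E\,\#_w(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r$ from Proposition~\ref{prop:pair}, $\kappa=6D$, and
$c=\alpha/(15D)$. For large $m$,
\[
 |w|^c\le e^{7\alpha m/15}\le\sqrt k-\log7,
 \qquad\text{so}\qquad e^{-t/7}\le\gamma.
\]
Cut an input of arbitrary length $n$ into blocks of length
$\lfloor e^t\rfloor$, the last possibly shorter. Each cut destroys at most
one member of a family of disjoint occurrences. By \eqref{eq:subadd} and
Proposition~\ref{prop:oneblock},
\begin{equation}\label{eq:final}
 I(X;Y)+\E\,\#_w(X)\le n\bigl(C+e^{-t/2}\bigr)+O(t).
\end{equation}
This proves (i). Part (ii) follows from Fano's inequality
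$(1-P_e)nR\le I(X;Y)+\log2$.

Selecting occurrences greedily from left to right keeps at least a fraction
$1/|w|$ of them. For a stationary source, therefore,
$\E\,\#_w(X)\ge(n-|w|+1)\mu(w)/|w|$. Divide \eqref{eq:final} by $n$ and let
$n\to\infty$. Since $|w|\le t$, we get
\[
 \mu(w)\le|w|\,(C-I(\mu))+e^{-t/3}.
\]
This proves (iii).

For (iv), let $X$ be the first $n=\lfloor e^{t/6}\rfloor$ symbols of a
capacity-achieving source. Then $I(X;Y)\ge nC$, and $X$ contains $w$ with
probability at most $ne^{-t/3}\le1/n$. Revealing whether it does costs at
most $\log2$, and the event that it does contributes at most $\log2$.
Conditioned on avoiding $w$, the block thus has information at least
$nC-2\log2$.

Let $a$ and $b$ be the complements of the first and last symbols of $w$. Pad
the conditioned block to $a^{|w|}Xb^{|w|}$, and concatenate independent
copies. An occurrence of $w$ cannot start in a left pad, end in a right pad,
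or lie within a copy of $X$. It would therefore have to start in a right pad
and end in the next left pad. This is impossible because $w$ has more than
two runs.

A uniform random shift makes the source stationary. Revealing the output
lengths of the three parts of each padded block costs $O(t)$ per block. The
rate is therefore at least
\[
 \frac{nC-O(t)}{n+2|w|}\ge C-e^{-t/7}\ge C-\gamma.\qedhere
\]
\end{proof}

\begin{remark}[Small probability and zero probability]
At a fixed block length, an optimal input gives positive probability to
every word. Indeed, the full-length output $x$ arises only from the input
$x$, and the optimality conditions require the divergence of $W_x$ from the
output law to be finite. Thus no word is excluded exactly by the block
optimizers. For stationary optimizers, our argument does not decide whether
$\mu(w)$ is zero.
\end{remark}

\section{Consequences, limitations, and further work}\label{sec:discussion}

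Theorem~\ref{thm:main} constrains the exact optimizer at every deletion
probability without knowledge of the capacity. It requires no uniqueness,
mixing, or regularity of that optimizer. Any proposed exact description of
the optimal source must suppress isolated defects doubly exponentially.
Block-independent and Markov sources can still approach the capacity, and
part (iv) shows that these defects can be excluded entirely at a doubly
exponentially small cost in rate.

There is also a dual form. Let $Q_n$ be the output law of an input
maximizing the left side of \eqref{eq:main}. The first-order conditions for
this concave maximization give
\[
 \Div(W_x\Vert Q_n)\le n(C+\gamma)+K_w-\#_w(x)
 \qquad(x\in\bits^n).
\]
A word-by-word bound of the kind used in~\cite{Soysal} can therefore be
sharp to within $\gamma$ per bit and still have a nat to spare at each
occurrence of $w$.

The paper does not evaluate the capacity or improve its numerical bounds.
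The words it produces are very long. We have not estimated how large $m$
must be, or how the constants behave as $d$ approaches zero or one. The
result describes the structure of optimal inputs and does not suggest a
measurable gain at practical block lengths.

Two questions remain. The first is whether an optimal stationary source
gives some finite word probability exactly zero. The second is whether the
same exchange works for channels that also insert or flip symbols.

\end{document}
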